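\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thmm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\st}{\stackrel{\mathrm{(law)}}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the infinite divisibility of the perpetuity and the remainder variables, and the zeros of Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

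\begin{document}
\maketitle

\begin{abstract}
We prove that the perpetuity of a non-deterministic subordinator can be infinitely divisible only if the subordinator is compound Poisson with few small jumps, and we obtain the dual result for the remainder variable. Both facts come from a rigidity property of Bergman kernels. On the plane, one-dimensional spaces aside, a measure has a zero-free kernel if and only if it is Gaussian up to a holomorphic factor. On the disc, zero-free kernels obey a universal growth bound. We also show that no non-constant positive variable with all exponential moments is infinitely divisible for both addition and multiplication.
\end{abstract}

\section{Introduction}\label{s1}

Consider a possibly killed subordinator $(\xi_l,l\ge0)$, and write $\E[\exp(-s\xi_l)]=\exp(-l\Phi(s))$ for $s>0$, where
\[
\Phi(s)=q+as+\int_{(0,+\infty)}(1-e^{-sx})\,\lambda(\dd x)\not\equiv0 .
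\]
Our starting point is the paper of Hirsch--Yor \cite{HY}, in which the following facts are discussed.
\begin{enumerate}
\item[i)] The law of the \emph{perpetuity} $\cI=\int_0^\infty\exp(-\xi_l)\,\dd l$ is determined by its moments (Carmona et al.\ \cite{CPY}):
\begin{equation}\label{e11}
\E[\cI^n]=\frac{n!}{\Phi(1)\cdots\Phi(n)} .
\end{equation}
\item[ii)] There is a variable $\cR$, the \emph{remainder}, independent of $\cI$, such that
\begin{equation}\label{e12}
\E[\cR^n]=\Phi(1)\cdots\Phi(n)\qquad\mbox{and}\qquad \cI\cdot\cR\st\mathbf e ,
\end{equation}
where $\mathbf e$ is standard exponential (Bertoin--Yor \cite{BY}).
\item[iii)] $\cR$ is \emph{multiplicatively infinitely divisible} (m.i.d.): for every $n$, it has the law of a product of $n$ i.i.d.\ positive variables. The same holds for $\cI$ if and only if $1/s-\Phi'(s)/\Phi(s)$ is completely monotone (Urbanik \cite{U}, Berg \cite{B}; see also Alili et al.\ \cite{AJR}).
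\end{enumerate}
There are two trivial examples: $\cI$ is constant exactly when $\Phi(s)=as$, and $\cR$ is constant exactly when $\Phi(s)=q$.

Property iii) settles the multiplicative question. Much less is known about infinite divisibility in the usual, additive, sense. The perpetuity is infinitely divisible for compound Poisson processes with constant, geometric or exponential jumps (\cite{HY}, Section 4). It is not when its tail is lighter than a Poisson tail, which happens if $\Phi(s)/\log s\to\infty$. This obstruction already fails for the Gamma process, and it says nothing about compound Poisson processes, whose perpetuities have exponential tails.

Our main results are the following.
\begin{enumerate}
\item[A)] There is an absolute constant $\delta>0$ such that, outside the trivial examples, and as $x\to0$:
\begin{align*}
\cI\mbox{ infinitely divisible}&\ \Longrightarrow\ a=0,\ \lambda\mbox{ is finite, and }\lambda((0,x])=O(x^{\delta});\\
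\cR\mbox{ infinitely divisible}&\ \Longrightarrow\ a>0\mbox{ and }\lambda((x,+\infty))=O(x^{\delta-1}).
\end{align*}
This is a case of a theorem on all factorizations of $\mathbf e$ (Theorems \ref{t31} and \ref{t32}).
\item[B)] Suppose that the entire functions in $L^2(\C,\mu)$ form a reproducing kernel space of dimension at least 2. Then the kernel has no zero if and only if $\mu$ has a density $e^{-V}$, where the Laplacian of $V$ is a positive constant (Theorem \ref{t21}). No symmetry or regularity of $\mu$ is assumed. This solves the weighted Lu Qi-Keng problem for the plane.
\item[C)] A non-constant positive variable with all exponential moments cannot be both infinitely divisible and m.i.d.\ (Theorem \ref{t33} and Corollary \ref{c32}).
\end{enumerate}
The link between A) and B) is the identity
\[
\E[\exp(z\bar w\,\cI)]=\sum_{n\ge0}\frac{(z\bar w)^n}{\E[\cR^n]} ,
\]
whose right-hand side is the Bergman kernel of a rotation invariant measure. If $\cI$ is infinitely divisible, this kernel has no zero.

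In Section \ref{s2}, we prove B) and its counterpart on the disc.

In Section \ref{s3}, we deduce A), and we prove C) by finding zeros of Mellin transforms.

In Section \ref{s4}, we treat examples. Among them is a large class of compound Poisson processes whose perpetuities are infinitely divisible.

In Section \ref{s5}, we compare our results and methods with earlier work.

We do not obtain a necessary and sufficient condition within the compound Poisson class, and we do not determine the best value of $\delta$.

\section{Zero-free Bergman kernels}\label{s2}

\subsection{Notation}\label{ss21}
In this section, $\Omega$ is either $\C$ or the open unit disc, $B(x,\rho)$ is the open disc with centre $x$ and radius $\rho$, $\dd^2z$ is the area measure, and $C$ stands for absolute constants. Given a positive Borel measure $\mu$ on $\Omega$, we denote by $\cH$ the space of all holomorphic functions $f$ on $\Omega$ with $\|f\|^2=\int|f|^2\,\dd\mu<\infty$.

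\begin{Def}\label{d21}
The measure $\mu$ is \emph{admissible} if the unit ball of $\cH$ is uniformly bounded on each compact subset of $\Omega$, and if the elements of $\cH$ have no common zero.
\end{Def}

The first condition holds, for instance, if $\mu$ has a continuous positive density. It makes $\cH$ a Hilbert space with a reproducing kernel, the \emph{Bergman kernel} $K(z,w)=\sum_jf_j(z)\overline{f_j(w)}$, where $(f_j)$ is an orthonormal basis. This kernel is holomorphic in $(z,\bar w)$, and $\log K(z,z)$ is subharmonic. The second condition means that $K$ has no zero on the diagonal, and it implies that $\mu$ is locally finite. We set:
\[
k_w(z)=\frac{K(z,w)}{\sqrt{K(w,w)}},\qquad D(z,w)=\log\frac{K(z,z)K(w,w)}{|K(z,w)|^2}\in[0,+\infty].
\]
Thus,
\begin{equation}\label{e21}
\|k_w\|=1,\qquad |k_w(z)|^2=K(z,z)\,e^{-D(z,w)},\qquad \langle f,k_w\rangle=\frac{f(w)}{\sqrt{K(w,w)}}\quad(f\in\cH).
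\end{equation}
We also use the average of $D$ over rotations:
\[
\widehat D(z,w)=\frac1{2\pi}\int_0^{2\pi}D(ze^{i\theta},we^{i\theta})\,\dd\theta .
\]

Let $Z\ge0$ be a random variable with all moments finite. Suppose either that $Z$ is unbounded and $\Omega=\C$, or that $Z<1$ a.s., $\operatorname{ess\,sup}Z=1$ and $\Omega$ is the disc. Let $\mu_Z$ be the law of $\sqrt Z\,e^{i\Theta}$, with $\Theta$ uniform on $[0,2\pi]$ and independent of $Z$. Then $\|\sum c_nz^n\|^2=\sum|c_n|^2\E[Z^n]$. Since $\E[Z^n]^{1/n}\to\operatorname{ess\,sup}Z$, the measure $\mu_Z$ is admissible, and its kernel is
\begin{equation}\label{e22}
K(z,w)=\cE_Z(z\bar w),\qquad\mbox{where}\quad \cE_Z(u)=\sum_{n\ge0}\frac{u^n}{\E[Z^n]} .
\end{equation}

The plan is as follows. If $K$ has no zero and $\log K$ grows too fast, then for a suitable $x$ the function $D(\cdot,x)$ is large on a ring around $x$, but comparatively small at a point outside the ring. We first show that no Bergman kernel behaves in this way.

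\subsection{A minimum principle}\label{ss22}

\begin{pro}\label{p21}
Let $\mu$ be admissible, $B(x,3\rho)\subset\Omega$, $N\ge1$ and $L\ge0$. Suppose that:
\begin{enumerate}
\item[i)] $D(z,w)\le N|z-w|^2/\rho^2$ for $z,w\in B(x,3\rho)$;
\item[ii)] $D(w,x)\ge L$ for $\rho\le|w-x|\le2\rho$.
\end{enumerate}
Then, for every $y\in\Omega$ with $|y-x|\ge2\rho$,
\[
D(y,x)\ge\tfrac12L-\tfrac12\log N-C .
\]
\end{pro}

\begin{proof}
1) Cover $B(x,3\rho)$ by at most $CN$ discs $B(w,\rho/\sqrt N)$ with $w\in B(x,3\rho)$. On the part of such a disc which lies in $B(x,3\rho)$, we have $K(z,z)\le e\,|k_w(z)|^2$, by i) and (\ref{e21}). Hence
\begin{equation}\label{e23}
\int_{B(x,3\rho)}K(z,z)\,\mu(\dd z)\le CN .
\end{equation}

2) Take a smooth function $\chi$ with $0\le\chi\le1$, equal to 1 on $B(x,\rho)$ and to 0 outside $B(x,2\rho)$, and with $|\bar\partial\chi|\le C/\rho$. For $z\in\Omega$, set:
\[
\psi(z)=\frac1\pi\int\frac{K(z,w)}{K(w,w)}\,\frac{k_x(w)\,\bar\partial\chi(w)}{z-w}\,\dd^2w,\qquad f=\chi k_x-\psi .
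\]
By the Cauchy--Pompeiu formula for $\chi k_x$,
\[
f(z)=-\frac1\pi\int\frac{K(z,w)-K(w,w)}{(z-w)K(w,w)}\,k_x(w)\,\bar\partial\chi(w)\,\dd^2w ,
\]
so that $f$ is holomorphic on $\Omega$. By ii) and (\ref{e21}),
\[
|\psi(z)|\le\frac{Ce^{-L/2}}{\rho}\int_{B(x,2\rho)}\frac{|k_w(z)|}{|z-w|}\,\dd^2w\le Ce^{-L/2}\sqrt{K(z,z)} .
\]
To estimate $\|\psi\|$, we use the second bound and (\ref{e23}) on $B(x,3\rho)$. Outside this disc we have $|z-w|\ge\rho$, and we use the first bound, Minkowski's inequality and $\|k_w\|=1$. With $\eta=C\sqrt Ne^{-L/2}$, we obtain:
\[
\|\psi\|\le\eta\qquad\mbox{and}\qquad|\psi(z)|\le\eta\sqrt{K(z,z)},\quad z\in\Omega .
\]

3) If $\eta\ge1$, the result follows from $D\ge0$. Suppose $\eta<1$. We have $f\in\cH$ and $\|f\|\le1+\eta$. Moreover, $\Re\langle f,k_x\rangle=\Re f(x)/\sqrt{K(x,x)}\ge1-\eta$. Therefore,
\[
\|f-k_x\|^2\le(1+\eta)^2+1-2(1-\eta)\le5\eta .
\]
Since $\chi(y)=0$, we have $k_x(y)=(k_x-f)(y)-\psi(y)$, whence
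\[
e^{-D(y,x)/2}=\frac{|k_x(y)|}{\sqrt{K(y,y)}}\le\sqrt{5\eta}+\eta\le4\sqrt\eta .\qedhere
\]
\end{proof}

\subsection{Averaging over rotations}\label{ss23}
Suppose that $K$ has no zero on $B\times B$, where $B$ is a disc centred at 0, or the plane. We then denote by $G$ the holomorphic function on $B\times B$ defined by
\[
e^{G(z,v)}=\frac{K(z,\bar v)K(0,0)}{K(z,0)K(0,\bar v)},\qquad G(0,0)=0 .
\]
It vanishes when $z=0$ or $v=0$, and
\begin{equation}\label{e24}
2\Re G(z,\bar w)=D(z,0)+D(w,0)-D(z,w).
\end{equation}
In particular $\Re G(z,\bar z)=D(z,0)$, and
\begin{equation}\label{e25}
D(z,w)=\Re\bigl[G(z,\bar z)+G(w,\bar w)-G(z,\bar w)-G(w,\bar z)\bigr].
\end{equation}

\begin{lem}\label{l21}
There is an absolute constant $C_0\ge1$ with the following property. Suppose that $B(x,\rho)\subset\Omega$ and that $K$ has no zero on $B(x,\rho)\times B(x,\rho)$. Set:
\[
S=\sup_{z\in B(x,\rho)}D(z,x),\qquad\beta=\rho^2\,\partial\bar\partial\log K(z,z)\big|_{z=x}.
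\]
Then, if $S<\infty$, we have for $z,w\in B(x,\rho/4)$:
\[
D(z,w)\le C_0S\,\frac{|z-w|^2}{\rho^2},\qquad\biggl|D(z,x)-\beta\,\frac{|z-x|^2}{\rho^2}\biggr|\le C_0S\,\frac{|z-x|^3}{\rho^3}.
\]
\end{lem}

\begin{proof}
After an affine change of variable, $x=0$ and $\rho=1$. By (\ref{e24}), $\Re G\le S$ on the unit bidisc. The Borel--Carath\'eodory inequality, applied on complex lines through the origin, gives $|G|\le2S$ on the bidisc of radius $1/2$. Hence $H=\partial_z\partial_vG$ and its first derivatives are bounded by $CS$ on the bidisc of radius $1/4$. Both estimates follow, since $H(0,0)=\beta$ and, by (\ref{e25}),
\[
D(z,w)=\Re\int_w^z\!\int_{\bar w}^{\bar z}H(z',v')\,\dd v'\,\dd z' .\qedhere
\]
\end{proof}

\begin{pro}\label{p22}
There do not exist admissible measures $\mu_n$ on $\Omega$ and numbers $r_n>0$, $\nu_n\ge3/2$, $A_n\to\infty$ such that:
\begin{enumerate}
\item[i)] the annulus $U_n=\{r_ne^{\zeta/\nu_n};\,|\Re\zeta|\le1\}$ is contained in $\Omega$, and $K_n$ has no zero on $U_n\times U_n$;
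\item[ii)] uniformly on compact subsets of the strip $|\Re\zeta|\le1$,
\[
A_n^{-1}\,\widehat D_n(r_ne^{\zeta/\nu_n},r_n)\longrightarrow|e^\zeta-1|^2 .
\]
\end{enumerate}
\end{pro}

\begin{proof}
Suppose that they exist. We take $n$ large and omit it from the notation. Set $\rho=r/(4\nu)$ and $\tau=1/(2000\,C_0)$. Every point of $B(r,2\rho)$ has the form $re^{\zeta/\nu}$ with $|\zeta|\le1$. Thus, for $|x|=r$, we have $B(x,2\rho)\subset U$, and Lemma \ref{l21} defines continuous functions $S(x)$ and $\beta(x)$. We denote by $m(\cdot)$ the mean value over the circle $|x|=r$.

1) The function $D(\cdot,x)$ is non-negative and subharmonic on $B(x,2\rho)$. Hence $S(x)\le(\pi\rho^2)^{-1}\int_{B(x,2\rho)}D(z,x)\,\dd^2z$. Since $(e-1)^2<3$, property ii) gives:
\[
m(S)\le\frac1{\pi\rho^2}\int_{B(r,2\rho)}\widehat D(z,r)\,\dd^2z\le12A .
\]

2) Apply Lemma \ref{l21} at $z=x(1+\tau/(4\nu))$, for which $|z-x|=\tau\rho$, and take the mean in $x$. As $(1+\tau/(4\nu))^\nu-1\ge\tau/4$, we get:
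\[
\tau^2m(\beta)\ge\widehat D\bigl(r(1+\tau/(4\nu)),r\bigr)-C_0\tau^3m(S)\ge A\bigl(\tau^2/16-12C_0\tau^3+o(1)\bigr).
\]
Therefore $m(\beta)\ge A/20$.

3) Let $\omega=e^{2\pi i/\nu}$. By ii) with $\zeta=2\pi i$, the mean of $D(\omega x,x)$ is at most $\e A$, where $\e=\e_n>0$ tends to 0. So the mean of $A+S(x)+D(\omega x,x)/\e$ is at most $14A\le280\,m(\beta)$. Consequently, there is a point $x$ of the circle at which, writing $\beta=\beta(x)$,
\begin{equation}\label{e26}
A+S(x)+D(\omega x,x)/\e\le280\,\beta .
\end{equation}
In particular, $\beta\to\infty$.

4) By Lemma \ref{l21} and (\ref{e26}), the hypotheses of Proposition \ref{p21} hold at this point $x$, with $\tau\rho$ in place of $\rho$, $N=\beta$ and $L=\tau^2\beta/2$. Moreover $|\omega x-x|=2r\sin(\pi/\nu)\ge r/\nu>2\tau\rho$, because $\nu\ge3/2$. Hence
\[
280\,\e\beta\ge D(\omega x,x)\ge\tfrac14\tau^2\beta-\tfrac12\log\beta-C .
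\]
This is impossible, since $\e\to0$ and $\beta\to\infty$.
\end{proof}

\subsection{A Wiman--Valiron lemma}\label{ss24}
Let $g\not\equiv0$ be holomorphic on $\Omega$, with $g(0)=0$. For $e^t\in\Omega$, we set $M(t)=\max_{|u|=e^t}|g(u)|$. The function $\log M$ is convex, and we denote its right derivative by $\nu(t)$. Then $\nu$ is increasing, and $\nu\ge1$ by the Schwarz lemma. The next lemma is classical for a single entire function (see Subsection \ref{ss53}). We need it for a sequence of functions.

\begin{lem}\label{l22}
Let $g_n$ be such functions, and let $J_n=[s_n,s_n+\ell_n)$ be bounded intervals on which $M_n$ is defined. Suppose that $\ell_n\nu_n(s_n)\to\infty$, $M_n(s_n)\to\infty$, and
\begin{equation}\label{e27}
\Re g_n(u)\le\Re g_n(|u|)+1\qquad\mbox{for }\log|u|\in J_n .
\end{equation}
Then, for large $n$, there are sets $T_n\subset J_n$ of measure at least $\ell_n/4$ with the following property. For any choice of $t_n\in T_n$, the functions
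\[
\zeta\longmapsto g_n\bigl(e^{t_n+\zeta/\nu_n(t_n)}\bigr)/M_n(t_n)
\]
are eventually defined on each compact subset of $\C$, and converge there uniformly to $e^\zeta$.
\end{lem}

\begin{proof}
We omit the index $n$, and set $\e=(\ell\nu(s))^{-1/2}$, which tends to 0.

1) Let $T$ be the set of $t$ in the middle third of $J$ such that
\[
|1/\nu(t')-1/\nu(t)|\le\e|t'-t|\qquad\mbox{for all }t'\in J .
\]
The total variation of $1/\nu$ on $J$ is at most $1/\nu(s)=\e^2\ell$. By the Hardy--Littlewood maximal inequality for the measure $-\dd(1/\nu)$, the set $T$ has measure at least $\ell/3-C\e\ell\ge\ell/4$.

Let $t\in T$, and let $x$ vary in a fixed bounded real interval. Since $1/\nu(t)\le\e^2\ell$, the point $t'=t+x/\nu(t)$ eventually lies in $J$, and $|\nu(t)/\nu(t')-1|\le\e|x|$. By integration,
\begin{equation}\label{e28}
M(t+x/\nu(t))/M(t)\longrightarrow e^x,\qquad\mbox{locally uniformly in }x .
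\end{equation}

2) Let $u=u_n$ satisfy $|u|=e^t$ and $|g(u)|/M(t)\to1$. By (\ref{e28}), the functions $g(ue^{\zeta/\nu(t)})/g(u)$ form a normal family. Each limit $F$ is entire, with $|F(\zeta)|\le|e^\zeta|$ and $F(0)=1$. Hence $F(\zeta)=e^\zeta$, and
\begin{equation}\label{e29}
g(ue^{\zeta/\nu(t)})/g(u)\longrightarrow e^\zeta,\qquad\mbox{locally uniformly in }\zeta .
\end{equation}

3) We first take $u$ with $|g(u)|=M(t)$, and $\zeta=-i\arg g(u)$. This shows that the maximum of $\Re g$ on the circle of radius $e^t$ is $(1+o(1))M(t)$. By (\ref{e27}), $g(e^t)/M(t)\to1$. We may therefore apply (\ref{e29}) with $u=e^t$, which ends the proof.
\end{proof}

\subsection{The plane and the disc}\label{ss25}
Suppose that $K$ has no zero on $\Omega\times\Omega$. Write $G(z,v)=\sum_{j,k\ge1}c_{jk}z^jv^k$, and set $g(u)=\sum_{k\ge1}c_{kk}u^k$. This function is holomorphic on $\Omega$. Averaging (\ref{e24}) over rotations gives:
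\begin{equation}\label{e210}
\widehat D(z,w)=\Re\bigl[g(|z|^2)+g(|w|^2)-2g(z\bar w)\bigr].
\end{equation}
We note three consequences.
\begin{enumerate}
\item[a)] Taking $|z|=|w|$, we get $\Re g(u)\le\Re g(|u|)$, so that (\ref{e27}) holds.
\item[b)] The function $D(\cdot,0)$ is non-negative and subharmonic. By the Poisson inequality,
\begin{equation}\label{e211}
D(z,0)\le\frac{r+|z|}{r-|z|}\,\Re g(r^2),\qquad|z|<r,\ r\in\Omega .
\end{equation}
\item[c)] Functions $g_n$ which arise in this way \emph{cannot satisfy the hypotheses of Lemma \ref{l22} with $\nu_n(s_n)\ge3/2$}. Otherwise, choose $t_n\in T_n$, and set $r_n=e^{t_n/2}$, $\nu_n=\nu_n(t_n)$, $A_n=M_n(t_n)$. The annulus $U_n$ is eventually contained in $\Omega$, and (\ref{e210}) yields
\[
A_n^{-1}\,\widehat D_n(r_ne^{\zeta/\nu_n},r_n)\longrightarrow e^{2\Re\zeta}+1-2\Re e^\zeta=|e^\zeta-1|^2 ,
\]
locally uniformly. This contradicts Proposition \ref{p22}.
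\end{enumerate}

\begin{thmm}\label{t21}
Let $\mu$ be an admissible measure on $\C$, with $\dim\cH\ge2$. Its Bergman kernel has no zero if and only if
\begin{equation}\label{e212}
\mu(\dd z)=\frac c\pi\,|h(z)|^{-2}\,e^{-c|z|^2}\,\dd^2z
\end{equation}
for some $c>0$ and some entire function $h$ without zeros. Equivalently, $\mu=e^{-V}\dd^2z$, where the Laplacian of $V$ is a positive constant.
\end{thmm}

\begin{proof}
1) If (\ref{e212}) holds, then $f\mapsto f/h$ is an isometry from $\cH$ onto the classical Fock space, so that
\begin{equation}\label{e213}
K(z,w)=h(z)\overline{h(w)}\,e^{cz\bar w}.
\end{equation}

2) Conversely, suppose that $K$ has no zero. If $g$ is not of the form $g(u)=cu$, then $\nu(t)\ge3/2$ for large $t$, by Liouville's theorem. With $g_n=g$ and $J_n=[n,2n)$, this contradicts c). Hence $g(u)=cu$.

By (\ref{e211}) with $r=2|z|$, we have $D(z,0)\le12|c||z|^2$. Then (\ref{e24}) gives $\Re G(z,v)\le6|c|(|z|^2+|v|^2)$. By the Borel--Carath\'eodory inequality, $G$ is a polynomial of degree at most 2. Since it vanishes on both axes, $G(z,v)=czv$. As $e^{G(z,\bar z)}=e^{D(z,0)}\ge1$ for all $z$, the constant $c$ is real and non-negative. Thus (\ref{e213}) holds with $h=k_0$, and $c>0$ because $\dim\cH\ge2$.

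3) The identity $\langle K(\cdot,v),K(\cdot,-v)\rangle=K(-v,v)$ now reads:
\[
\int e^{2ic\Im(z\bar v)}\,|h(z)|^2\,\mu(\dd z)=e^{-c|v|^2},\qquad v\in\C .
\]
By injectivity of the Fourier transform, this gives (\ref{e212}).
\end{proof}

For rotation invariant measures, finitely many zeros may be allowed.

\begin{thmm}\label{t22}
Let $Z\ge0$ be unbounded, with all moments finite. If $\cE_Z$ has finitely many zeros, then $\cE_Z(u)=P(u)e^{cu}$, with $P$ a polynomial and $c$ real. In particular, $\cE_Z$ has no zero if and only if $Z$ is exponentially distributed.
\end{thmm}

\begin{proof}
Write $\cE_Z=Pe^g$, with $P$ a polynomial, $g$ entire and $g(0)=0$. We have $|\cE_Z(u)|\le\cE_Z(|u|)$, and $|P(u)|/|P(|u|)|\to1$ as $|u|\to\infty$. Hence $g$ satisfies (\ref{e27}) for large $|u|$. By (\ref{e22}), the kernel of $\mu_Z$ has no zero when $|z|$ and $|w|$ are large, and (\ref{e210}) holds up to the additional term
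\[
\log\frac{|P(|z|^2)P(|w|^2)|}{|P(z\bar w)|^2},
\]
which tends to 0 as $|z|,|w|\to\infty$. The argument in c), with $J_n=[n,2n)$, is therefore unchanged, and it shows that $g(u)=cu$. The constant $c$ is real, being the limit of $\cE_Z'/\cE_Z$ along the positive axis. Finally, $\cE_Z(u)=e^{cu}$ means that $Z$ has the moments of $\mathbf e/c$.
\end{proof}

\begin{thmm}\label{t23}
There is an absolute constant $p\ge1$ such that, for every admissible measure on the unit disc whose Bergman kernel has no zero,
\[
\log\frac{K(z,z)K(0,0)}{|K(z,0)|^2}=O\bigl((1-|z|)^{-p}\bigr),\qquad|z|\to1 .
\]
The constant in $O(\cdot)$ may depend on the measure.
\end{thmm}

\begin{proof}
By (\ref{e211}) with $r=(1+|z|)/2$, it suffices to find an absolute constant $p_0$ such that $M(t)=O(|t|^{-p_0})$ as $t\uparrow0$, for every such measure. Suppose that there is none. For each $n$, we then have a measure $\mu_n$ with a zero-free kernel, such that $M_n(t)$ is not $O(|t|^{-n})$. Hence $M_n(t)\to\infty$ as $t\uparrow0$, and $|t|\nu_n(t)>n$ for some $t$ arbitrarily close to 0. Choose $s_n\in(-1,0)$ with $M_n(s_n)\ge n$ and $|s_n|\nu_n(s_n)>n$. With $J_n=[s_n,0)$, this contradicts c).
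\end{proof}

\begin{rem}\label{r21}
The rigidity in Theorem \ref{t21} is particular to one variable. Let $Z_1=\mathbf e$ and $Z_2=\gamma_2\exp(-\mathbf e)$, where $\gamma_2$ is an independent gamma variable of parameter 2. Then $\E[Z_1^jZ_2^k]=j!\,k!/(1+k)^j$. With independent uniform angles, the law of $(\sqrt{Z_1}e^{i\Theta_1},\sqrt{Z_2}e^{i\Theta_2})$ on $\C^2$ thus has the zero-free kernel $\exp(z_1\bar w_1+z_2\bar w_2\,e^{z_1\bar w_1})$.
\end{rem}

\section{Additive infinite divisibility}\label{s3}

We use the following classical fact (Sato \cite{S}, Theorem 25.17). If $Y$ is infinitely divisible and $\E[e^{(\Re u)Y}]<\infty$, then $\E[e^{uY}]$ is given by the L\'evy--Khintchine formula. In particular, it is not 0. From now on, we set
\[
\delta=1/(p+1),
\]
where $p$ is the constant of Theorem \ref{t23}.

\subsection{Factorizations of the exponential law}\label{ss31}

\begin{thmm}\label{t31}
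Let $Y$ and $Z$ be independent positive variables with $Y\cdot Z\st\mathbf e$. Suppose that $Y$ is not constant, and set $b=\operatorname{ess\,sup}Z$.
\begin{enumerate}
\item[i)] If $b=\infty$, then $u\mapsto\E[e^{uY}]$ is an entire function with infinitely many zeros.
\item[ii)] If $Y$ is infinitely divisible, then $b<\infty$ and
\[
b-\E[Z^n]/\E[Z^{n-1}]=O(n^{-\delta}),\qquad n\to\infty .
\]
\end{enumerate}
\end{thmm}

\begin{proof}
Since $\E[Y^n]\E[Z^n]=n!$, all moments are finite, and $\E[e^{uY}]=\cE_Z(u)$ for $|u|<b$.

1) Let $b=\infty$. If there were finitely many zeros, Theorem \ref{t22} would give $\E[e^{uY}]=P(u)e^{cu}$ with $c$ real. This function is bounded on the imaginary axis. So $P$ would be constant, and so would $Y$.

2) Let $Y$ be infinitely divisible. Then $\cE_Z$ has no zero in $|u|<b$, so that $b<\infty$ by i). Replacing $(Y,Z)$ by $(bY,Z/b)$, we may assume $b=1$. We claim that
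\begin{equation}\label{e31}
-\log\E[Z^n]=O(n^{1-\delta}).
\end{equation}
This is clear if $\mathbb P(Z=1)>0$. Otherwise, Theorem \ref{t23} applies to $\mu_Z$. As $\cE_Z(0)=1$, it gives, for $u\uparrow1$,
\[
n\log u-\log\E[Z^n]\le\log\cE_Z(u)=O\bigl((1-u)^{-p}\bigr).
\]
Taking $u=1-n^{-\delta}$, we obtain (\ref{e31}), since $p\delta=1-\delta$.

The ratios $b_n=\E[Z^n]/\E[Z^{n-1}]$ increase, by the Cauchy--Schwarz inequality, and their limit is $b=1$. Hence $\E[Z^n]\le b_n^{\,n}\le\exp(-n(1-b_n))$, and (\ref{e31}) yields $1-b_n=O(n^{-\delta})$.
\end{proof}

A non-constant infinitely divisible variable is unbounded, whence the following corollary.

\begin{cor}\label{c31}
The variable $\mathbf e$ is not the product of two independent, positive, non-constant, infinitely divisible variables.
\end{cor}

\subsection{The perpetuity and the remainder}\label{ss32}

\begin{thmm}\label{t32}
Let $\xi$ be a possibly killed subordinator.
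\begin{enumerate}
\item[i)] If $\cI$ is infinitely divisible and not constant, then $a=0$, the measure $\lambda$ is finite, and $\lambda((0,x])=O(x^\delta)$ as $x\to0$.
\item[ii)] If $\cR$ is infinitely divisible and not constant, then $a>0$, and $\lambda((x,+\infty))=O(x^{\delta-1})$ as $x\to0$.
\end{enumerate}
\end{thmm}

\begin{proof}
We apply Theorem \ref{t31} to the factorization (\ref{e12}), with $b_n$ as in the previous proof.

1) For $(Y,Z)=(\cI,\cR)$, we have $b_n=\Phi(n)$. Thus $b<\infty$ means that $a=0$ and that $\lambda$ is finite. Moreover,
\[
e^{-1}\lambda((0,1/n])\le\int e^{-nx}\,\lambda(\dd x)=b-b_n=O(n^{-\delta}).
\]

2) For $(Y,Z)=(\cR,\cI)$, we have $b_n=n/\Phi(n)$. Thus $a=1/b>0$, and
\[
(1-e^{-1})\,\lambda((1/n,+\infty))\le\Phi(n)-an=n(1/b_n-1/b)=O(n^{1-\delta}).\qedhere
\]
\end{proof}

\subsection{Additive versus multiplicative infinite divisibility}\label{ss33}
The next theorem does not assume that $Y$ is a factor of $\mathbf e$.

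\begin{thmm}\label{t33}
Let $Y\ge0$ be infinitely divisible and not constant, with $\E[e^{tY}]<\infty$ for every $t>0$. Then $s\mapsto\E[Y^s]$ has infinitely many zeros in every sector $|\arg s|<\alpha$, $0<\alpha\le\pi/2$.
\end{thmm}

\begin{proof}
Suppose the contrary. There is then $\e\in(0,1/8)$ such that $\E[Y^s]$ has no zero in $B(\sigma,4\e\sigma)$, for every large $\sigma>0$. In this proof, the positive constants $c,C$ may depend on $Y$ and $\e$. We shall obtain incompatible lower and upper bounds for $|\E[e^{uY}]|$ at a suitable point $u$.

1) We have $\E[e^{uY}]=e^{g(u)}$, where $g(u)=\sum_{k\ge1}c_ku^k$ is entire. By the L\'evy--Khintchine formula, every $c_k$ is positive. In the notation of Subsection \ref{ss24}, $M(t)=g(e^t)$, and the probability weights $c_ke^{kt}/M(t)$ have mean $\nu(t)\to\infty$ and variance $\nu'(t)$. The functions $\nu'\nu^{-9/8}$ and $\nu M^{-1/2}=M'M^{-3/2}$ are integrable on $(0,+\infty)$. Hence, outside a set of finite measure,
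\begin{equation}\label{e32}
\nu'(t)\le\nu(t)^{9/8}\qquad\mbox{and}\qquad\nu(t)\le M(t)^{1/2}.
\end{equation}
We apply Lemma \ref{l22} with $J_n=[n,2n)$, and choose $t=t_n\in T_n$ satisfying (\ref{e32}). We take $n$ large, and set:
\[
r=e^t,\quad A=M(t),\quad\nu=\nu(t),\quad\sigma=\nu A,\quad\theta=2\pi/\nu,\quad\varphi(\zeta)=g(re^{\zeta/\nu})/A .
\]
Then $\varphi$ and its derivatives tend to $e^\zeta$, locally uniformly. For $\Re s>0$, let
\[
f(s)=e^{-A}\,r^s\,\E[Y^s]/\Gamma(s+1),
\]
and let $f(0)=e^{-A}$. We have:
\begin{equation}\label{e33}
\sum_{k\ge0}f(k)\,e^{k\zeta/\nu}=e^{A(\varphi(\zeta)-1)}.
\end{equation}
Since $1-\cos k\theta\le\theta^2(k-\nu)^2/2$, the first inequality in (\ref{e32}) gives:
\begin{equation}\label{e34}
\biggl|\sum_{k\ge0}f(k)e^{ik\theta}\biggr|=\exp\biggl(-\sum_{k\ge1}c_kr^k(1-\cos k\theta)\biggr)\ge\exp\bigl(-2\pi^2A\nu^{-7/8}\bigr).
\end{equation}

2) For $y,s\ge0$, we have $y^s\le\Gamma(s+1)e^y$. Taking $y=re^{x/\nu}Y$ with $x$ real, we get:
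\[
f(s)\le\exp\bigl(A(\varphi(x)-1-xs/\sigma)\bigr),\qquad s\ge0 .
\]
With $x=0$, this gives $f(s)\le1$. With $x=\pm\e/2$, for which $e^x-1-x-x^2<0$, it gives $f(s)\le e^{-cA}$ for $|s-\sigma|\ge\e\sigma/2$. By (\ref{e33}) with $\zeta=\pm\e/2$, the sum of the $f(k)$ over $|k-\sigma|\ge\e\sigma/2$ is likewise at most $2e^{-cA}$.

3) For $-1\le x\le1$, the probability weights $f(k)\exp(kx/\nu-A(\varphi(x)-1))$ have mean $\sigma\varphi'(x)$ and variance $\sigma^2\varphi''(x)/A$. By Chebyshev's inequality, one of them is at least $1/(2\sigma)$ and has an index $k$ with $|k/\sigma-\varphi'(x)|\le CA^{-1/2}\le C/\nu$. Since $\sigma\le A^{3/2}$, we have $f(k)\ge e^{-CA}$ for this $k$. Note also that $\varphi'([-1,1])$ contains $[1/2,2]$.

4) By our assumption, we may write $f(\sigma w)=e^{\sigma F(w)}$ on $B(1,4\e)$, with $F$ holomorphic, and real on the real axis. For $x>0$,
\[
\frac{\Gamma(x+1)^2}{|\Gamma(x+1+iy)|^2}=\prod_{j\ge1}\biggl(1+\frac{y^2}{(x+j)^2}\biggr)\le e^{y^2/x},
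\]
and therefore $\Re F\le1$. By steps 2) and 3), every point of $[1-2\e,1+2\e]$ is within $C/\nu$ of a real point at which $-C/\nu\le F\le0$. The Borel--Carath\'eodory inequality, centred at such a point near 1, gives $|F|\le C$ on $B(1,3\e)$. So the first four derivatives of $F$ are bounded on $B(1,5\e/2)$, and $|F|\le C/\nu$ on the whole of $[1-2\e,1+2\e]$.

Let $x$ be real with $|x-1|\le\e$. With $h=\nu^{-1/4}$,
\[
F''(x)=h^{-2}\bigl(F(x+h)-2F(x)+F(x-h)\bigr)+O(h^2)=O(\nu^{-1/2}).
\]
For $|y|\le\nu^{-3/4}$, it follows that $\Re F(x+iy)=F(x)-y^2F''(x)/2+O(y^4)\le F(x)+C\nu^{-2}$. In other words,
\begin{equation}\label{e35}
|f(s)|\le f(\Re s)\,e^{CA/\nu}\qquad\mbox{for }|\Re s-\sigma|\le\e\sigma,\ |\Im s|\le\sigma\nu^{-3/4}.
\end{equation}

5) Consider a rectangle with horizontal sides on $\Im s=\pm\sigma\nu^{-3/4}$. Its vertical sides pass through half-integers, one on each side of $\sigma$, at distances between $\e\sigma/2$ and $\e\sigma$ from $\sigma$. The sum of $f(k)e^{ik\theta}$ over the integers inside it equals
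\[
\oint f(s)\,\frac{e^{i\theta s}}{e^{2\pi is}-1}\,\dd s .
\]
As $0<\theta\le\pi$, the fraction has modulus at most 1 on the vertical sides, and at most $2\exp(-2\pi A\nu^{-3/4})$ on the horizontal sides. By (\ref{e35}) and step 2),
\[
\biggl|\sum_{k\ge0}f(k)e^{ik\theta}\biggr|\le C\sigma e^{CA/\nu}\Bigl(e^{-cA}+e^{-2\pi A\nu^{-3/4}}\Bigr)\le\exp\bigl(-A\nu^{-3/4}\bigr),
\]
where we used $\sigma\le A^{3/2}$ and $A\nu^{-3/4}\ge A^{5/8}$. Since $\nu\to\infty$, this contradicts (\ref{e34}).
\end{proof}

\begin{cor}\label{c32}
If a non-constant variable $Y\ge0$ is both infinitely divisible and m.i.d., then $\E[e^{tY}]=\infty$ for some $t>0$.
\end{cor}

\begin{proof}
Conditionally on $Y>0$, the variable $\log Y$ is infinitely divisible. If $Y$ had all exponential moments, $\E[Y^s]$ would thus be finite and non-zero for $\Re s>0$, contrary to Theorem \ref{t33}.
\end{proof}

The gamma laws have both properties, so exponential tails do occur.

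\begin{rem}\label{r31}
If $Y\cdot Z\st\mathbf e$, then $\E[Y^s]\E[Z^s]=\Gamma(s+1)$ has no zero for $\Re s>0$. Theorem \ref{t33} therefore gives a second proof that $b<\infty$ in Theorem \ref{t31} ii). It also shows that a non-constant power $Y^\alpha$, $\alpha>0$, is not infinitely divisible if it has all exponential moments.
\end{rem}

\section{Examples}\label{s4}

\subsection{Gamma process}\label{ss41}
Let $\Phi(s)=\log(1+s)$. Hirsch--Yor \cite{HY} show that $\log\cI$ and $\log\cR$ are self-decomposable. By Theorem \ref{t32}, neither $\cI$ nor $\cR$ is infinitely divisible. For $\cI$, this cannot be seen from the growth rate of the moments. Indeed, (\ref{e11}) gives $\E[\cI^n]^{1/n}\sim n/(e\log n)$, as for a Poisson variable. The same conclusion holds for $\Phi(s)=\log(1+s^\alpha)$, $0<\alpha<1$, and for the iterates of $\log(1+s)$, whose perpetuities have heavier tails.

\subsection{Compound Poisson processes with P\'olya frequency jumps}\label{ss42}
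We recall that the \emph{generalized gamma convolutions} are the limits in law of sums of independent gamma variables. They are self-decomposable, hence infinitely divisible (Bondesson \cite{Bo}, Chapter 3). The next proposition extends the known cases of constant and exponential jumps.

\begin{pro}\label{p41}
Suppose that $q=a=0$, and that $\lambda$ is a multiple of the law of $X=x_0+\sum_{j\ge1}x_j\mathbf e_j$. Here, the $\mathbf e_j$ are independent copies of $\mathbf e$, $x_j\ge0$, and $0<\sum_{j\ge0}x_j<\infty$. Then $\cI$ is a generalized gamma convolution.
\end{pro}

\begin{proof}
1) By scaling, we may assume that $\lambda$ has mass 1. The variable $X$ is a limit in law of finite sums of independent exponential variables. By (\ref{e11}) and the method of moments, the perpetuities then converge in law. So we may assume that $X=\sum_{j=1}^k\mathbf e_j/c_j$, with $c_j>0$.

Take $\cI$ independent of the $\mathbf e_j$, and set $Y_0=\cI$, $Y_j=\exp(-\mathbf e_j/c_j)Y_{j-1}$ and $L_j(s)=\E[e^{-sY_j}]$. Then $L_j(s)=\int_0^1c_jv^{c_j-1}L_{j-1}(sv)\,\dd v$. Decomposition at the first jump shows that $\cI$ has the law of an independent sum $\mathbf e+Y_k$. Hence
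\[
sL_j'=c_j(L_{j-1}-L_j)\quad(1\le j\le k),\qquad L_k=(1+s)L_0 .
\]
By (\ref{e11}), the $L_j$ are holomorphic for $\Re s>-1$. This linear system extends them to $\C\setminus(-\infty,-1]$.

2) Fix $\theta\in(0,\pi)$, and set $s=te^{i\theta}$ and $Q_j=L_{j-1}/L_j$. We claim that, for every $t>0$,
\begin{equation}\label{e41}
L_j(s)\ne0\quad(0\le j\le k)\qquad\mbox{and}\qquad\Im Q_j(s)<0\quad(1\le j\le k).
\end{equation}
This holds for small $t$, since $Q_j(s)=1-s\,\E[Y_{j-1}-Y_j]+O(s^2)$. Suppose that it fails for the first time at $t_0$. For $t<t_0$, let $\omega_j=-\arg Q_j\in(0,\pi)$. As $\prod Q_j=1/(1+s)$, we have, by continuity from $t=0$,
\[
\omega_1+\cdots+\omega_k=\arg(1+s)<\theta .
\]
If some $L_j$, $j\ge1$, had a zero of order $m$ at $t_0e^{i\theta}$, then $Q_j=1+sL_j'/(c_jL_j)$ would be equivalent to $mt_0/(c_j(t-t_0))$ as $t\uparrow t_0$. This would force $\omega_j\to\pi$, which is impossible. So $L_1,\ldots,L_k$ do not vanish at $t_0e^{i\theta}$, and neither does $L_0=L_k/(1+s)$.

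Set $v_j=-\Im(sL_j'/L_j)$. For $t<t_0$, we have $v_j=c_j|Q_j|\sin\omega_j>0$ if $j\ge1$, and $v_0=v_k+\Im(s/(1+s))>0$. Therefore,
\[
t\,\frac{\dd\omega_j}{\dd t}=v_{j-1}-v_j\ge-c_j|Q_j|\,\omega_j .
\]
By Gronwall's lemma, the limit of $\omega_j$ at $t_0$ belongs to $(0,\theta]$. Thus (\ref{e41}) holds at $t_0$, a contradiction.

3) The function $-sL_0'(s)/L_0(s)$ is therefore holomorphic on $\C\setminus(-\infty,0]$. It is positive on $(0,+\infty)$ and tends to 0 at 0. Its imaginary part $v_0$ is positive on the upper half-plane. By Schilling et al.\ (\cite{SSV}, Theorem 6.2), these properties imply that $-L_0'/L_0$ is a Stieltjes function. This in turn characterizes the generalized gamma convolutions (\cite{SSV}, Theorem 8.2; \cite{Bo}, Chapter 3).
\end{proof}

\subsection{Compound Poisson processes with gamma jumps}\label{ss43}
Let $\Phi(s)=1-(1+s)^{-\alpha}$, so that the jumps have the gamma law of parameter $\alpha>0$. For every $\alpha$, $\E[e^{t\cI}]$ is finite exactly when $t<1$. By Proposition \ref{p41}, $\cI$ is self-decomposable when $\alpha$ is an integer. By Theorem \ref{t32}, it is not infinitely divisible when $\alpha<\delta$.

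\subsection{Subordinators with drift}\label{ss44}
For $\Phi(s)=q+s$, the remainder is a gamma variable of parameter $q+1$, and it is infinitely divisible. For $\Phi(s)=s+s^\alpha$, the function $\E[e^{t\cR}]$ is again finite exactly when $t<1$. By Theorem \ref{t32}, however, $\cR$ is not infinitely divisible when $1-\delta<\alpha<1$.

\section{Relating our results to earlier work}\label{s5}

\subsection{Exponential functionals}\label{ss51}
For the general theory since \cite{HY}, we refer to Patie--Savov \cite{PS} and to the survey of Minchev--Savov \cite{MS}. The earlier results on additive infinite divisibility which we know are of two kinds.
\begin{enumerate}
\item[a)] \emph{Sufficient conditions.} The exponential functional of a L\'evy process which drifts to $+\infty$ and has no positive jumps is self-decomposable (Bertoin et al.\ \cite{BLM}, Kondo et al.\ \cite{KMS}). For subordinators, the cases of constant and geometric jumps come from Bertoin et al.\ \cite{BBY}. Behme et al.\ \cite{BMMS} give sufficient conditions for exponential integrals of compound Poisson processes to be generalized gamma convolutions.
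\item[b)] \emph{Obstructions from the tail.} If $a>0$, then $\cI$ is bounded; see the remark of Samorodnitsky recalled in \cite{KMS}. The super-exponential tail in the stable case is used in the same way by Letemplier--Simon \cite{LS}.
\end{enumerate}
Theorem \ref{t32} covers all unbounded $\Phi$, however slowly or irregularly they grow. It also excludes laws with exponential tails, as in Subsections \ref{ss43} and \ref{ss44}.

\subsection{The Lu Qi-Keng problem}\label{ss52}
Lu Qi-Keng asked in 1966 which domains have a zero-free Bergman kernel; see the survey of Boas \cite{Boas}, which also treats weighted kernels on the disc. Kernels with zeros were constructed, in particular, by Engli\v s \cite{En}, Zeytuncu \cite{Z} and Per\"al\"a \cite{P}. The last paper also discusses radial weights on the plane. We know of no earlier classification such as Theorem \ref{t21}, even for radial weights, and of no earlier bound such as Theorem \ref{t23}.

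\subsection{Methods}\label{ss53}
The function $D$ is Calabi's diastasis \cite{Ca}. Cutting off a kernel and correcting it by a $\bar\partial$-equation is a standard way to obtain off-diagonal estimates; see Christ \cite{Ch}. In Proposition \ref{p21}, the correction is a weighted Cauchy integral in the manner of Berndtsson--Andersson \cite{BA}. We use the kernel itself as the weight, which is why no regularity of $\mu$ is needed. Lemma \ref{l22} is a form of the Wiman--Valiron theorem (see Hayman \cite{Ha}), with $\nu$ defined from the maximum modulus as in Macintyre \cite{Ma}. The control of a zero-free transform through its logarithm, in step 4) of the proof of Theorem \ref{t33}, is familiar from theorems of Marcinkiewicz type; see Eremenko--Fryntov \cite{EF}.

\end{document}
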